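\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\fg}{\mathfrak{g}}
\newcommand{\fh}{\mathfrak{h}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fb}{\mathfrak{b}}
\newcommand{\fc}{\mathfrak{c}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\fs}{\mathfrak{s}}
\newcommand{\ft}{\mathfrak{t}}
\newcommand{\R}{\mathbb{R}}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\Ric}{Ric}
\DeclareMathOperator{\Tr}{Tr}

\begin{document}
\title[Growth of Killing fields and the (FP) condition]{Growth of Killing fields and the (FP) condition\\ on geodesic orbit Finsler spaces}
\author{Claude}
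\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the following theorem of M.~Xu. A connected geodesic orbit Finsler space $M$ of dimension at least two, with non-negative flag curvature and the (FP) condition, is compact, and $\rk\fg\leq\rk\fh+1$ for each presentation $M=G/H$ with $\fg$ compact. The new ingredient is an estimate: on a non-negatively curved geodesic orbit space, Killing vector fields grow at most linearly. Since the (FP) condition excludes Abelian ideals of dimension greater than one, this estimate forces the Lie algebra of Killing fields to be compact. The proof uses no submersions, no homogeneous curvature formulas, no induction and no list of low rank cases.
\smallskip

\textbf{Mathematics Subject Classification (2020)}: 22E46, 53C22, 53C60.

\textbf{Key words}: flag curvature, (FP) condition, geodesic orbit Finsler space, Jacobi field, Killing vector field, rank inequality
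\end{abstract}

\maketitle

\section{Introduction}

A Finsler space is a {\it geodesic orbit space}, or {\it g.o.~space}, when all its geodesics of constant speed are orbits of one-parameter groups of isometries. The Riemannian notion is due to O.~Kowalski and L.~Vanhecke \cite{KV1991}, and the Finsler one to Z.~Yan and S.~Deng \cite{YD2014}. For the structure of these spaces, see \cite{Go1996,Ni2013,XD2017,XDY}.

The {\it (FP) condition} of \cite{Xu2017,XD2018} asks that each tangent plane have positive flag curvature for at least one choice of the flag pole. It gives no positive lower bound for the Ricci scalar, so the Bonnet--Myers theorem does not apply. M.~Xu and S.~Deng asked whether a homogeneous Finsler space with non-negative flag curvature and the (FP) condition must still be compact, and whether it obeys the rank inequality known from positive curvature (Problems 4.1 and 4.2 in \cite{XD2018}). Xu settled both problems for g.o.~spaces.

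\begin{theorem}[Theorem 1.3 in \cite{Xu2021}]\label{main-thm}
Let $(M,F)$ be a connected g.o.~Finsler space with $\dim M>1$. If its flag curvature is non-negative and the (FP) condition holds, then $M$ is compact. Moreover, if $M=G/H$ for a Lie group $G$ which acts isometrically and has a compact Lie algebra, then the Lie algebras of $G$ and $H$ satisfy $\rk\fg\leq\rk\fh+1$.
\end{theorem}

Here $F$ need not be reversible, $G$ need not act effectively, and the g.o.~property is required only for the full isometry group.

The normal homogeneous and $\delta$-homogeneous cases were treated earlier in \cite{XZ2018}. For general g.o.~spaces, the only proof we know is that of \cite{Xu2021}. Most of it is spent on showing that the Lie algebra $\fg$ of Killing fields is compact. First $\fg$ is shown to be reductive, with the help of L.~Huang's theorem on the curvature of nilpotent groups \cite{Hu2015}. Its non-compact simple ideals are then excluded by an induction on the rank. The base of that induction has eight cases, which involve Finslerian submersions and the curvature of symmetric Finsler spaces.

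We replace all of this by one estimate. Parametrize a minimizing geodesic on $[0,1]$. By the g.o.~property the Ricci scalar is constant along it, so Myers' argument bounds this scalar by $(\dim M-1)\pi^2$, however long the geodesic is. In non-negative curvature this bounds the whole coefficient of the Jacobi equation. It follows that Killing fields grow at most linearly, and hence that
\[
\|e^{t\ad Y}\|=O(|t|)\quad\mbox{for every }Y\in\fg.
\]
On the other hand, the (FP) condition allows only Abelian ideals of dimension at most one. A few lines of algebra show that any Lie algebra with these two properties is compact.

The closest precedent we know for this argument is the proof of Theorem 4.2 in \cite{XDY}. It uses the boundedness of $e^{t\ad Y}$ on an Abelian ideal, whose elements have constant length \cite{Ni2013,XD2017}. Our estimate comes from curvature instead, and holds on all of $\fg$. The totally geodesic arguments below are adapted from earlier work. The first case of Lemma \ref{lemma-orbit} is an instance of an observation of C.~Gordon \cite{Go1996}, whose Finsler version is Lemma 3.5 in \cite{Xu2021}. The second case uses the averaging in Lemma 3.3 of \cite{XDY}. The comparison of Cartan subalgebras in Section \ref{sec-rank} and the reduction to $S^2\times\R$ in Section \ref{sec-compact} follow Section 5 of \cite{Xu2021}. All these steps are proved here, using only the standard facts listed in Section 2.

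In Section 3, we construct flat orbits and prove the growth estimate. Section 4 contains the algebraic lemma, and Section 5 the proof of Theorem \ref{main-thm}.

\section{Preliminaries}

Throughout, $(M,F)$ is a connected Finsler space of dimension $m>1$, and geodesics have positive constant speed. Our references are \cite{BCS2000} for Finsler geometry and \cite{Kn2002} for Lie theory.

\subsection{Flag curvature and Jacobi fields}

A nonzero vector $y\in T_xM$ determines an inner product $\langle\cdot,\cdot\rangle_y$ on $T_xM$, the Hessian of $F^2/2$ at $y$. We denote its norm by $|\cdot|_y$. The Riemann curvature $R_y:T_xM\to T_xM$ is self-adjoint for this inner product, and $R_yy=0$. Its trace is the {\it Ricci scalar} $\Ric(y)$. The {\it flag curvature} of the plane $\mathbf{P}=\mathrm{span}\{y,u\}$ with the pole $y$ is
\[
K(x,y,\mathbf{P})=\frac{\langle R_yu,u\rangle_y}{|y|_y^2|u|_y^2-\langle y,u\rangle_y^2}.
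\]
Thus $K\geq0$ means that every $R_y$ is positive semi-definite.

\begin{definition}
The (FP) condition holds for $(M,F)$ if every tangent plane $\mathbf{P}\subset T_xM$, at every point $x$, contains some $y\neq0$ with $K(x,y,\mathbf{P})>0$.
\end{definition}

In local coordinates, geodesics solve $\ddot\gamma^i+2\mathbf{G}^i(\gamma,\dot\gamma)=0$, where the spray coefficients $\mathbf{G}^i(x,y)$ are positively homogeneous of degree two in $y$. The covariant derivative along a geodesic $\gamma$ is
\begin{equation}\label{eq-D}
(DV)^i=\dot V^i+V^j\,\partial_{y^j}\mathbf{G}^i(\gamma,\dot\gamma).
\end{equation}
It is compatible with $\langle\cdot,\cdot\rangle_{\dot\gamma}$, and $D\dot\gamma=0$. The variation field $J$ of a family of geodesics solves the Jacobi equation
\begin{equation}\label{eq-Jacobi}
D^2J+R_{\dot\gamma}J=0.
\end{equation}
In particular, so does the restriction of a Killing field to $\gamma$. If $\gamma:[0,1]\to M$ is minimizing, the second variation formula gives
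\begin{equation}\label{eq-index}
\int_0^1\langle R_{\dot\gamma}V,V\rangle_{\dot\gamma}\,dt\leq\int_0^1|DV|_{\dot\gamma}^2\,dt
\end{equation}
for each field $V$ which is orthogonal to $\dot\gamma$ and vanishes at both ends.

\subsection{Totally geodesic submanifolds and flats}

Submanifolds are allowed to be immersed. A submanifold is {\it totally geodesic} if the geodesics of $M$ tangent to it stay in it. Being locally minimizing, they are then the geodesics of the induced metric. For example, a component of the fixed point set of a compact group of isometries is a submanifold whose tangent vectors are the fixed vectors. It is totally geodesic, because a geodesic is determined by its initial vector.

By a {\it flat} we mean a totally geodesic submanifold on which a connected Abelian Lie group acts transitively, preserving the induced metric.

\begin{lemma}\label{lemma-flat}
Under the (FP) condition, every flat has dimension at most one.
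\end{lemma}

\begin{proof}
A flat $N$ has local coordinates in which its metric is translation invariant, so that its geodesics are the straight lines. Extend them to coordinates of $M$ in which $N$ is a linear subspace. Then all $\mathbf{G}^i$ vanish on $TN\backslash0$. By (\ref{eq-D}), a constant field $u$ tangent to $N$ satisfies $Du=0$ along each line $x+ty$ in $N$. It is also the variation field of the geodesics $x+su+ty$, so (\ref{eq-Jacobi}) gives $R_yu=0$. A plane tangent to $N$ would therefore have zero flag curvature for all its poles.
\end{proof}

\subsection{Compact Lie algebras}\label{sec-Lie}

A real Lie algebra is {\it compact} if it is the direct sum $\fc\oplus\fs$ of its center and a semi-simple ideal with negative definite Killing form. By Weyl's theorem, a connected Lie group with Lie algebra $\fs$ is compact. Subalgebras of a compact Lie algebra are compact. Its Cartan subalgebras are its maximal Abelian subalgebras. They are conjugate under inner automorphisms, and their dimension is the {\it rank}.

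The algebra $\fs$ is the sum of a Cartan subalgebra $\ft$ and the root planes, on each of which $\ft$ acts irreducibly. If $\fp$ is the plane of the roots $\pm\alpha$, then $[\fp,\fp]$ is a line in $\ft$, the subalgebra $[\fp,\fp]+\fp$ is isomorphic to $su(2)$, and the centralizer of $\ker\alpha$ in $\fs$ is $\ft+\fp$.

\section{Two techniques for g.o.~Finsler spaces}

In this section $(M,F)$ is a g.o.~space, $G$ is the identity component of its isometry group, and $H\subset G$ is the isotropy subgroup at a point $o$. By \cite{DH2002}, $G$ is a Lie group and $H$ is compact. For $Y\in\fg=\mathrm{Lie}(G)$, we write $Y(x)$ for the value of the corresponding Killing field at $x$. We fix a maximal torus $T$ of $H$, with Lie algebra $\ft\subset\fh=\mathrm{Lie}(H)$.

Every geodesic has the form $\exp tX\cdot x$ with $X\in\fg$, so it extends to all $t\in\R$. By the Hopf--Rinow theorem, there is a minimizing geodesic from any point to any other. In particular, $G$ is transitive, and $T_oM=\fg/\fh$.

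\subsection{Flat orbits}

\begin{lemma}\label{lemma-orbit}
Let $\fa\subset\fg$ be an Abelian subalgebra, and $A=\exp\fa$.
\begin{enumerate}
\item If $\fa$ is an ideal, then $A\cdot o$ is a flat of dimension $\dim\fa$.
\item If $\fa$ contains $\ft$, then $A\cdot o$ is a flat of dimension $\dim\fa-\rk\fh$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\gamma$ be a geodesic with $\gamma(0)=o$ and $\dot\gamma(0)=Y(o)$ for some $Y\in\fa$. Since $A$ is transitive on $A\cdot o$, it suffices to show that $\gamma$ stays in $A\cdot o$, and to compute $\fa\cap\fh$. Write $\gamma(t)=\exp tX\cdot o$. Then $U=X-Y$ belongs to $\fh$.

(1) Comparing left logarithmic derivatives, we get
\[
\exp tX=\exp\Big(\int_0^te^{s\ad U}Y\,ds\Big)\exp tU\in AH,
\]
so $\gamma$ stays in $A\cdot o$. If $Z\in\fa\cap\fh$, then $(\ad Z)^2=0$, and $\ad Z$ is semi-simple because $H$ is compact. So $Z$ is central, and its Killing field is $G$-invariant. This field vanishes at $o$, hence everywhere. Thus $\fa\cap\fh=0$.

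(2) The torus $T$ fixes $Y(o)$, so it fixes $\gamma$ pointwise. The condition that $X(\gamma(t))=\dot\gamma(t)$ for all $t$ is affine in $X$, and it is preserved by $\Ad(T)$. After averaging over $T$, we may therefore assume $[X,\ft]=0$. Then $U\in\fh$ commutes with $\ft$, so $U\in\ft$ by maximality. Hence $X\in\fa$, and $\gamma$ stays in $A\cdot o$. The maximality of $\ft$ also gives $\fa\cap\fh=\ft$.
\end{proof}

\subsection{Linear growth of Killing fields}

The next lemma is the only place where we use $K\geq0$. We denote by $d(p,x)$ the distance from $p$ to $x$.

\begin{lemma}\label{lemma-growth}
Assume $K\geq0$. For each $W\in\fg$ and $p\in M$, there is a constant $C$ such that
\[
F(W(x))\leq C\,(1+d(p,x))\quad\mbox{for all }x\in M.
\]
\end{lemma}

\begin{proof}
For $x\neq p$, take a minimizing geodesic $\gamma:[0,1]\to M$ from $p$ to $x$. Its initial vector $y$ has $F(y)=d(p,x)$. Since $\gamma$ is an orbit of a one-parameter group of isometries, $\Ric(\dot\gamma)$ is constant. Let $E_1,\ldots,E_{m-1}$ be parallel orthonormal fields orthogonal to $\dot\gamma$. Summing (\ref{eq-index}) over the fields $V=\sin(\pi t)E_i$, we get
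\[
\Ric(\dot\gamma)\leq\kappa:=(m-1)\pi^2.
\]
A positive semi-definite operator is bounded by its trace, so $R_{\dot\gamma(t)}$ has norm at most $\kappa$ for every $t$.

Put $J=W\circ\gamma$ and $f=|J|_{\dot\gamma}^2+|DJ|_{\dot\gamma}^2$. By (\ref{eq-Jacobi}),
\[
\dot f=2\langle J-R_{\dot\gamma}J,DJ\rangle_{\dot\gamma}\leq(1+\kappa)f,
\]
and consequently
\begin{equation}\label{eq-Gronwall}
|W(x)|_{\dot\gamma(1)}^2\leq f(1)\leq e^{1+\kappa}\big(|W(p)|_y^2+|DJ(0)|_y^2\big).
\end{equation}
By (\ref{eq-D}), the components of $DJ(0)$ are
\[
y^j\partial_{x^j}W^i(p)+W^j(p)\,\partial_{y^j}\mathbf{G}^i(p,y).
\]
They are continuous and positively homogeneous of degree one in $y\neq0$. So $F(DJ(0))\leq C_1F(y)=C_1d(p,x)$, with $C_1$ depending only on $W$ and $p$.

Finally, there is a constant $C_2$ such that $C_2^{-1}F(u)\leq|u|_v\leq C_2F(u)$ for all tangent vectors $u$ and $v\neq0$ with a common base point. This holds at $o$ by the compactness of the unit sphere, and then everywhere by homogeneity. Now (\ref{eq-Gronwall}) proves the lemma.
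\end{proof}

\begin{corollary}\label{cor-growth}
If $K\geq0$, then $\|e^{t\ad Y}\|=O(|t|)$ as $t\to\pm\infty$, for each $Y\in\fg$.
\end{corollary}

\begin{proof}
Fix $W\in\fg$ and $p\in M$. The isometry $\exp tY$ maps the vector $(e^{-t\ad Y}W)(p)$ to $W(\exp tY\cdot p)$, and the curve $\exp tY\cdot p$ has the constant speed $F(Y(p))$. So for $t\geq0$, Lemma \ref{lemma-growth} gives
\[
F\big((e^{-t\ad Y}W)(p)\big)=F\big(W(\exp tY\cdot p)\big)\leq C\big(1+tF(Y(p))\big).
\]
Since $G$ acts effectively, the functionals $Z\mapsto\lambda(Z(p))$, for $p\in M$ and $\lambda\in T_p^*M$, span $\fg^*$. Hence every matrix entry of $e^{-t\ad Y}$ is $O(t)$ as $t\to+\infty$. The same holds with $-Y$ in place of $Y$.
\end{proof}

\section{A special class of Lie algebras}

We now isolate the algebra needed for Theorem \ref{main-thm}.

\begin{lemma}\label{lemma-algebra}
A finite dimensional real Lie algebra $\fg$ is compact if it has the following two properties:
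\begin{enumerate}
\item $\|e^{t\ad Y}\|=O(|t|)$ as $t\to\pm\infty$, for each $Y\in\fg$;
\item each Abelian ideal of $\fg$ has dimension at most one.
\end{enumerate}
\end{lemma}

\begin{proof}
By (1), the eigenvalues of every $\ad Y$ are purely imaginary. On a one-dimensional ideal, $\ad Y$ acts by a real scalar, which must then be zero. So by (2), every Abelian ideal lies in the center $\fc$.

Let $\fb/\fc$ be an Abelian ideal of $\fg/\fc$. For $Y\in\fb$, the operator $\ad Y$ maps $\fg$ into $\fb$, $\fb$ into $\fc$, and $\fc$ to $0$. Thus
\[
e^{t\ad Y}=\mathrm{Id}+t\ad Y+\tfrac12t^2(\ad Y)^2,
\]
and (1) gives $(\ad Y)^2=0$. The operators in $\ad\fb$ commute, because $[\fb,\fb]\subset\fc$. By polarization, $\ad Y\ad Y'=0$ for all $Y,Y'\in\fb$. So the ideal $[\fb,\fg]\subset\fb$ commutes with $\fb$. In particular it is Abelian, hence contained in $\fc$. But then $\R Y+\fc$ is an Abelian ideal for each $Y\in\fb$, so $\fb=\fc$.

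Having no nonzero Abelian ideal, $\fg/\fc$ is semi-simple. By Levi's theorem, $\fg=\fc\oplus\fs$ with $\fs$ semi-simple. The Killing form of $\fs$ is non-degenerate, and $\Tr((\ad Y)^2)\leq0$ since the eigenvalues are imaginary. So this form is negative definite.
\end{proof}

\section{Proof of Theorem \ref{main-thm}}

Let $(M,F)$ be a g.o.~space with $K\geq0$ and the (FP) condition. We keep the notation of Section 3. Thus $G$ is the identity component of the isometry group, and an arbitrary presentation as in the theorem will be written $M=G'/H'$.

\subsection{Compactness of $\fg$}

By Lemma \ref{lemma-flat} and Lemma \ref{lemma-orbit}(1), the Abelian ideals of $\fg$ have dimension at most one. By Corollary \ref{cor-growth} and Lemma \ref{lemma-algebra}, $\fg$ is compact. So $\fg=\fc\oplus\fs$, where $\fs$ is compact semi-simple and the center $\fc$ has dimension at most one.

\subsection{Rank inequality}\label{sec-rank}

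Extend $\ft$ to a Cartan subalgebra $\fa$ of $\fg$. Lemma \ref{lemma-flat} and Lemma \ref{lemma-orbit}(2) give
\begin{equation}\label{eq-rank}
\rk\fg-\rk\fh=\dim(\exp\fa\cdot o)\leq1.
\end{equation}

Now let $M=G'/H'$, where $G'$ acts isometrically and $\fg'=\mathrm{Lie}(G')$ is compact. Take a Cartan subalgebra $\fa'$ of $\fg'$. Its image in $\fg$ is Abelian, so it lies in $\Ad(g)\fa$ for some $g\in G$. By (\ref{eq-rank}), the Killing fields from $\fa'$ span at most a line at $g\cdot o$. The isotropy subalgebra of $\fg'$ at $g\cdot o$ therefore contains an Abelian subalgebra of dimension at least $\rk\fg'-1$. This isotropy subalgebra is conjugate to $\fh'=\mathrm{Lie}(H')$, so $\rk\fg'\leq\rk\fh'+1$.

\subsection{Compactness of $M$}\label{sec-compact}

If $\fs+\fh=\fg$, the compact subgroup generated by $\fs$ has an open orbit. This orbit is also closed, so it equals $M$, and $M$ is compact.

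Suppose instead that $\fs+\fh\neq\fg$. We will find a two-dimensional flat. In this case $\dim\fc=1$ and $\fh\subset\fs$, and (\ref{eq-rank}) shows that $\ft$ is a Cartan subalgebra of $\fs$. Since $\dim M>1$, we have $\fh\neq\fs$. So the plane $\fp$ of some roots $\pm\alpha$ is not contained in $\fh$, and $\fp\cap\fh=0$ by irreducibility.

Let $T'\subset T$ be the subtorus with Lie algebra $\ker\alpha$, and $N$ the component of its fixed point set through $o$. Then $N$ is totally geodesic. As $T'$ is compact, its fixed subspace $T_oN$ in $\fg/\fh$ is the image of its fixed subspace $\ft+\fp+\fc$ in $\fg$. Thus $T_oN\cong\fp+\fc$. The subalgebra $([\fp,\fp]+\fp)\oplus\fc$ generates an isometric action of $SU(2)\times\R$ on $M$. This action commutes with $T'$, so it preserves $N$, and the circle $U(1)$ generated by $[\fp,\fp]$ fixes $o$. The orbit map at $o$ therefore gives an equivariant local diffeomorphism
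\[
S^2\times\R=(SU(2)/U(1))\times\R\longrightarrow N.
\]

Pull $F$ back to $S^2\times\R$. Since $SU(2)$ is transitive on the unit tangent bundle of the round sphere, the length of a tangent vector $(v,s)\in TS^2\times\R$ depends only on $s$ and the round length of $v$. Hence the reflection of $S^2$ in an equator $S^1$ induces an isometry of $S^2\times\R$. Its fixed point set $S^1\times\R$ is totally geodesic, and rotations and translations give a transitive isometric action of $\R^2$ on it. So $S^1\times\R$ is a two-dimensional flat in $M$, contrary to Lemma \ref{lemma-flat}.

Thus $\fs+\fh=\fg$, and Theorem \ref{main-thm} is proved. \qed

\end{document}
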